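\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\bA}{\mathbf A}
\newcommand{\sR}{\mathsf R}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sS}{\mathsf S}
\newcommand{\sT}{\mathsf T}
\newcommand{\sU}{\mathsf U}
\newcommand{\la}{\lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\bGa}{\overline\Gamma}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\SStd}{SStd}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}

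\begin{document}

\title[Subquotients and blocks of diagrammatic Cherednik algebras]
{Isomorphisms of subquotients and Morita equivalences of blocks for diagrammatic Cherednik algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bowman and Speyer found graded isomorphisms between subquotients of diagrammatic Cherednik algebras in which nodes of non-adjacent residues are moved. We extend their theorem to every proper set of residues and remove its hypothesis on diagonals. Their formula for decomposition numbers then holds for every multicharge in every characteristic. When all residues are moved, the subquotient is a whole block. Over the complex field, we classify up to Morita equivalence all blocks containing a multipartition from which two rim $e$-hooks can be removed, and we show that the equivalences exist over every field.
\end{abstract}

\maketitle

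\section*{Introduction}

Let $\Bbbk$ be a field of any characteristic. A quantum characteristic $e$, a multicharge $\kappa$ of level $l$ and a weighting $\theta$ determine Webster's \emph{diagrammatic Cherednik algebras} \cite{W17}. These are graded quasi-hereditary covers of cyclotomic Hecke algebras. Over $\CC$ they describe category $\mathcal O$ for the cyclotomic rational Cherednik algebras, and in level one the $q$-Schur algebras.

Take a set $S$ of residues and a multipartition $\gamma$ with no removable node of residue in $S$. Let $\Ga$ consist of the multipartitions obtained by adding to $\gamma$ a prescribed number of nodes of each residue in $S$. For one residue in level one, the decomposition numbers indexed by $\Ga$ were found by Kleshchev, by Chuang, Miyachi and Tan, and by Tan and Teo \cite{Kle,CMT,TT}. Bowman and Speyer \cite{BS} attached a subquotient $A_\Ga$ to $\Ga$ when $S$ contains no two adjacent residues. For one residue they proved that $A_\Ga\cong A_{\bGa}$ whenever two sequences $\chi(\gamma)$ and $\chi(\bar\gamma)$, which record the shapes of certain diagonals, are equivalent. They reduced the adjacency-free case to this one, and computed the decomposition numbers in positive characteristic if the residue occurs at most once in $\kappa$ \cite[Theorems 4.28, 4.30 and 5.4]{BS}.

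Our first result, Theorem~\ref{thm:iso}, treats every proper subset $S$ of $\ZZ/e\ZZ$, for all $e\geq2$. It identifies the graded algebra $A_\Ga$ with an explicit algebra that depends only on the row and column sums of some $(0,1)$-matrices. The sequence $\chi(\gamma)$ plays no role. For one residue, the numbers of addable and of added nodes form a complete isomorphism invariant (Corollary~\ref{cor:one}). The restriction on $\kappa$ also disappears (Theorem~\ref{thm:dec}).

If $S$ consists of all residues, then $\gamma$ is empty and $\Ga$ is a whole block. Define its \emph{depth} to be the largest number of rim $e$-hooks that can be removed in succession from one of its members. Our second result, Theorem~\ref{thm:main}, classifies the blocks of depth at least two as $e$, $l$, $\kappa$, $\theta$ and the degree vary. Two such blocks are Morita equivalent over $\CC$ if and only if they are graded Morita equivalent over every field, and this happens if and only if they satisfy an explicit condition on abacuses. In particular $e$ and $l$ are now Morita invariants, which is false in smaller depth. In level one we obtain the classification up to graded Morita equivalence over each individual field. We do not obtain this for an individual field of positive characteristic in higher levels, and we do not classify the blocks of depth less than two.

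Losev showed that highest weight $\mathfrak{sl}_2$-categorifications are filtered by categorifications of $(\CC^2)^{\otimes n}$ \cite{Los}. With the uniqueness theorem of Losev and Webster \cite{LW}, this is the closest precedent for Theorem~\ref{thm:iso} outside \cite{BS}; it concerns ungraded categories, whereas we compare the graded algebras themselves. Our method adapts the seminormal forms of Hu and Mathas \cite{HM} to Webster's deformed algebras. The equivalences in Theorem~\ref{thm:main} are built from Scopes equivalences \cite{Sco,CR,W24,CT} and from Webster's change of weighting \cite{W17}. The main point is that these account for every Morita class. To prove it we use the pairing between central elements and deformations studied in \cite{BLPPW}, together with the recent theorem of Hu, Mathas, Shi and Webster on centres \cite{HMSW}. The corresponding classification for the BGG category $\mathcal O$ is due to Coulembier \cite{Cou}.

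Section~\ref{sec:alg} introduces the algebras, their deformations and their seminormal representations. Section~\ref{sec:sub} describes the subquotients. Section~\ref{sec:iso} proves the isomorphism theorem and the formula for decomposition numbers. Section~\ref{sec:blocks} classifies the blocks.

\section{The diagrammatic Cherednik algebra}\label{sec:alg}

\subsection{Combinatorial preliminaries}
Fix $e\in\{2,3,\dots\}\cup\{\infty\}$, $\kappa\in\ZZ^l$ and $\theta\in\RR^l$, and put $I=\ZZ/e\ZZ$. We rescale the ghost distance $g$ of \cite{BS} to be $1$. Let $\OO=\ZZ[h,z_1,\dots,z_l]$, with the variables in degree $2$, and let $K$ be its field of fractions.

Put $\sR=\{1,\dots,l\}\times\ZZ$. For $a=(k,m)\in\sR$ set
\[
\xi_a=\theta_k+\kappa_k+me,\qquad \zeta_a=z_k-meh .
\]
If $e=\infty$ we allow only $m=0$ and read $me$ as $0$. We assume that the $\xi_a$ are distinct and use them to order $\sR$. The weightings of \cite{BS} have this property. Conversely, any such $\theta$ can be perturbed to one of theirs without changing the algebra defined below.

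A node $P=(r,c,k)$ lies on the \emph{diagonal} $(a,p)$, where $a=(k,m)$, if $\kappa_k+c-r=p-me$. Its \emph{residue} is $p$ modulo $e$, and its \emph{position} and \emph{content} are
\[
x(P)=\xi_a-p=\theta_k+r-c,\qquad \ct(P)=\zeta_a+ph.
\]
These depend only on the diagonal. Distinct diagonals of the same residue have distinct positions and distinct contents. A \emph{block} is the set of all $l$-multipartitions with a given multiset of residues. We write $\la\trianglerighteq\mu$ if some residue-preserving bijection $[\la]\to[\mu]$ weakly increases positions.

We record the abacus of $\la$ in a $(0,1)$-matrix $M_\la$ with rows $\sR$ and columns $\ZZ$:
\[
M_\la((k,m),p)=1\iff p-me\in\{\kappa_k+\la^{(k)}_r-r\mid r\geq1\}.
\]
For finite $e$ this matrix is invariant under the \emph{shift} $(m,p)\mapsto(m+1,p+e)$, and we always alter its entries periodically. Adding a node on the diagonal $(a,p)$ moves a $1$ in row $a$ from column $p-1$ to column $p$. Suppose that $\la$ has $n_p$ nodes on $(a,p)$ and that $(a,s)$ is the main diagonal of its component. Then
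\begin{equation}\label{eq:row}
M_\la(a,p)=\mathbf 1_{p<s}+n_p-n_{p+1}.
\end{equation}

\subsection{The algebra and its deformation}
We use the diagrams of \cite[Section 1.3]{BS}, read upwards. They consist of black strands, which carry residues and dots, a ghost one unit to the left of each black strand, and a red strand of residue $\kappa_k$ at each $\theta_k$. Three kinds of crossing are \emph{essential}:
\begin{itemize}
\item[(a)] two black strands of the same residue;
\item[(b)] a black $i$-strand and the ghost of an $(i-1)$-strand;
\item[(c)] a black strand and a red strand of the same residue.
\end{itemize}
A horizontal slice avoiding the essential crossings gives a \emph{loading}, a finite subset of $\RR\times I$.

Attach a variable to each black strand and let diagrams act on polynomials over $\OO$ as follows. A dot multiplies by its variable. A crossing of type (a) acts by
\[
f\longmapsto\frac{f(y,y')-f(y',y)}{y-y'},
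\]
where $y$ and $y'$ are the variables on the left and right. At every other crossing the variables follow their strands. A crossing of type (b) or (c) in which the black strand passes from right to left multiplies by
\[
\ell=y-y'-h\qquad\text{or}\qquad \ell=y-z_k-\kappa_kh ,
\]
respectively. Here $y$ belongs to the black strand and $y'$ to the ghost. All remaining crossings act as the identity.

Let $\mathbf W$ be the $\OO$-span of the diagrams modulo isotopy and the following local relations, with the signs for which the operators satisfy them.
\begin{itemize}
\item A dot slides through a crossing, with an error term $\pm1$ in type (a).
\item A double crossing equals $0$ in type (a), $\ell$ in types (b) and (c), and $1$ otherwise.
\item A strand slides past a crossing. There is an error term $\pm1$ if it meets both strands of a crossing of type (a), or both their ghosts, in crossings of type (b) or (c).
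\end{itemize}
A dot has degree $2$, crossings of types (a), (b), (c) have degrees $-2,1,1$, and other crossings have degree $0$. The relations express every diagram as a combination of dotted straight-line diagrams. At $h=z_k=0$ they are the relations of \cite{BS}, up to the normalisation of signs, and the action on polynomials is faithful \cite[Section 2.2]{W19}.

Call a loading \emph{unsteady} if a non-empty set of its points can be translated arbitrarily far to the left without an essential crossing. Such loadings generate the same ideal as the unsteady idempotents of \cite{BS}.

A \emph{tableau} of shape $\la$ and weight $\mathbf i$ is a residue-preserving bijection $\sT$ from $[\la]$ to the loading $\mathbf i$. It is \emph{semistandard} if the \emph{offsets} $\sT(P)-x(P)$ are positive and increase strictly along rows and columns. Any sufficiently small offsets of this kind define a loading $\mathbf i_\la$, with idempotent $1_\la$. Different choices are joined by paths without essential crossings, and we identify them. Write $\SStd(\la,\mu)$ for the semistandard tableaux of shape $\la$ and weight $\mathbf i_\mu$. This set is empty unless $\la\trianglerighteq\mu$, and it has one element if $\la=\mu$.

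\begin{defn}
Given a block, let $\bA$ be the quotient of $\mathbf W$ by the unsteady idempotents, truncated to the idempotents $1_\la$ with $\la$ in the block. The corresponding block of the \emph{diagrammatic Cherednik algebra} is $A=\bA\otimes_\OO\Bbbk$, where $h$ and the $z_k$ map to zero.
\end{defn}

For $\sT\in\SStd(\la,\mu)$ let $B_\sT$ be a small perturbation of the straight-line diagram from $\mathbf i_\la$ to $\mathbf i_\mu$ determined by $\sT$. Let $*$ denote reflection in a horizontal line.

\begin{thm}[\cite{W17}; see also \cite{Bow,MT}]\label{thm:cell}
Over any field, $A$ is quasi-hereditary with respect to $\trianglerighteq$. The elements $C_{\sS\sT}=B_\sS B_\sT^*$, for semistandard $\sS$ and $\sT$ of the same shape, form a graded cellular basis. Allowing all loadings in place of the $\mathbf i_\la$ gives a graded Morita equivalent algebra.
\end{thm}

We write $\Delta(\la)$ and $L(\la)$ for the standard and simple modules, and $D(t)=(d_{\la\mu}(t))$ for the graded decomposition matrix.

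\subsection{Seminormal representations}
For a tableau $\sT$, let $\ev_\sT$ substitute $\ct(P)$ for the variable at $\sT(P)$. If $d$ consists of one dot or one crossing and $\sU$ is a tableau at its top, then
\[
\ev_\sU\circ\, d=\sum_\sT m_d(\sU,\sT)\ev_\sT .
\]
Except in type (a) there is one term: the nodes \emph{follow} their strands, and the coefficient is a content, a value of $\ell$, or $1$. In type (a) the two nodes $P,P'$ either follow their strands or \emph{bounce}, exchanging strands. Both coefficients are $\pm(\ct P-\ct P')^{-1}$, provided that $P$ and $P'$ lie on different diagonals. A \emph{chain} through a diagram is a sequence of tableaux related in this way, and its \emph{value} is the product of the coefficients.

Let $V(\la)$ be the $K$-vector space with a basis $v_\sT$ indexed by the semistandard tableaux of shape $\la$ and arbitrary weight.

\begin{prop}\label{prop:semi}
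The rule $dv_\sT=\sum m_d(\sU,\sT)v_\sU$, summed over semistandard $\sU$, makes $V(\la)$ a $\mathbf W$-module killed by the unsteady idempotents. The resulting map
\[
\bA\otimes_\OO K\longrightarrow\prod_\la\End_K\Big(\bigoplus_\mu1_\mu V(\la)\Big)
\]
is surjective.
\end{prop}

\begin{proof}
Suppose that the $i$-node $P=(r,c,k)$ precedes $P'$ on a diagonal of $\la$. In a semistandard tableau, the offsets of $(r+1,c,k)$ and $(r,c+1,k)$ lie between those of $P$ and $P'$. So an $(i-1)$-ghost separates the strands of $P$ and $P'$, and an $(i+1)$-strand separates their ghosts. In particular the rule is well defined.

Consider a defining relation, or an isotopy exchanging the heights of two dots or crossings. Let $\sU$ be a semistandard tableau at its top. Two strands joined by crossings of type (a) in the relation are separated in at most one of the two ways just described. Their nodes therefore have different contents. Hence all chains ending at $\sU$ have well-defined values, and the maps $\ev_\sT$ at the bottom are linearly independent. The relation holds on polynomials, so it holds for the sums of values of all chains from a given $\sT$ to $\sU$.

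An inequality between the offsets of neighbouring nodes, or the positivity of the offset of $(1,1,k)$, can change only at a crossing of type (b) or (c) where $\ell$ evaluates to zero. A chain that leaves the semistandard tableaux and returns makes such a crossing in both directions, and so has value zero. Thus the relations hold on $V(\la)$. An unsteady loading carries no semistandard tableau, because sliding its points to the left would preserve semistandardness and make an offset negative.

The eigenvalues of the dots on $v_\sT$ determine $\la$ and $\sT$, so the projection onto $v_\sT$ is a polynomial in the dots. The semistandard offsets of shape $\la$ form an open convex set, and any two of its points are joined by a generic path inside it. Along this path $\ell$ never evaluates to zero. Otherwise a node would have offset zero, or two nodes on neighbouring diagonals would have equal offsets. The path is therefore a chain of non-zero value. Inserting projections between its steps produces every matrix unit.
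\end{proof}

\begin{cor}\label{cor:free}
The $C_{\sS\sT}$ form an $\OO$-basis of $\bA$. If $F$ is an upward closed subset of the block, then the following coincide: the span of the $C_{\sS\sT}$ with shape in $F$, the ideal generated by the $1_\nu$ with $\nu\in F$, and the annihilator of $\bigoplus_{\la\notin F}V(\la)$.
\end{cor}

\begin{proof}
The grading on $\bA$ is bounded below and each graded piece is a finitely generated abelian group. By Theorem~\ref{thm:cell} and Nakayama's lemma, the $C_{\sS\sT}$ span $\bA$. They are independent by Proposition~\ref{prop:semi} and a dimension count. Each of the three submodules is contained in the next. The first is a direct summand of $\bA$ and has the same rank as the last.
\end{proof}

Taking $F=\{\nu\mid\nu\not\trianglelefteq\la\}$, we see that the $\bA$-submodule generated by the basis vector of $1_\la V(\la)$ is an $\OO$-free lift of $\Delta(\la)$. Let $y_i\in\bA$ be the sum of the dots on the $i$-strands. It acts on $V(\la)$ as the sum of the contents of the $i$-nodes of $\la$, and so it is central.

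\section{Subquotients and $(0,1)$-matrices}\label{sec:sub}

Let $S\subseteq I$ be finite, and let $\gamma$ be \emph{$S$-admissible}, meaning that it has no removable node of residue in $S$. Fix a multiset $\mathcal M$ of elements of $S$. Let $\Ga$ be the set, assumed non-empty, of multipartitions obtained from $\gamma$ by adding nodes with residues $\mathcal M$.

A multipartition contains $\gamma$ as soon as it contains the removable nodes of $\gamma$. So $\Ga$ consists of the members of its block whose nodes of residue outside $S$ are exactly those of $\gamma$. It follows that $\Ga$ is convex for $\trianglerighteq$.

\begin{defn}
Let $F$ be the set of members of the block not dominated by any element of $\Ga$, and let $1_F$ and $1_\Ga$ be the corresponding sums of idempotents. Put
\[
\bA_\Ga=1_\Ga(\bA/\bA1_F\bA)1_\Ga,\qquad A_\Ga=\bA_\Ga\otimes_\OO\Bbbk .
\]
\end{defn}

For adjacency-free $S$ this is the algebra of \cite[Section 3]{BS}. By convexity and Corollary~\ref{cor:free}, the $C_{\sS\sT}$ with shape and weights in $\Ga$ form a basis of $\bA_\Ga$, and $\bA_\Ga$ acts faithfully on $\bigoplus_{\la\in\Ga}1_\Ga V(\la)$. Passing from $A$ to $A_\Ga$ preserves the decomposition numbers, and the extension groups between standard modules, indexed by $\Ga$ \cite[Appendix]{Don}.

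Until the end of Section~\ref{sec:iso} we assume that $S\neq I$. Break $S$ into maximal \emph{runs} of consecutive residues, and lift the runs to intervals of integers lying far apart. Let $\{s+1,\dots,s+N-1\}$ be one of these intervals, and consider the columns $s,\dots,s+N-1$ of $M_\gamma$. By admissibility each row has the form $1^r0^{N-r}$. Only finitely many rows have $0<r<N$, and we call these \emph{active}. Since the intervals are far apart, no row is active for two runs. Let $\mathbf r$ list the values of $r$ in the active rows, in order.

Adding nodes with residues in the run rearranges each active row arbitrarily. Prescribing their residues is the same as prescribing the column sums $\mathbf c$ of the active rows. Thus, with $j$ ranging over the runs,
\[
\Ga\;\longleftrightarrow\;\prod_j\{(0,1)\text{-matrices with row sums }\mathbf r^j\text{ and column sums }\mathbf c^j\}.
\]
We call the pairs $(\mathbf r^j,\mathbf c^j)$ the \emph{margins} of $\Ga$.

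\begin{defn}
Let $A(\mathbf r,\mathbf c)$ be the following block of the diagrammatic Cherednik algebra with $e=\infty$, multicharge $\mathbf r$ and $\xi_1<\xi_2<\cdots$. Its multipartitions have all their residues in $\{1,\dots,N-1\}$, and the columns $0,\dots,N-1$ of their matrices have sums $\mathbf c$.
\end{defn}

This does not depend on the choice of weighting. To see this, follow \cite{W19} and move every black or red $p$-strand $p$ units to the right. The red strands then lie at the $\xi_k$, and a crossing of type (b) becomes a crossing of two black strands. The operators now depend only on the order of the strands. The unsteady ideal is generated by the loadings whose leftmost strand is black, and in $\mathbf i_\la$ the nodes of $\la^{(k)}$ lie immediately to the right of the $k$th red strand. In other words, $A(\mathbf r,\mathbf c)$ is an idempotent truncation of one of Webster's tensor product algebras for $\mathfrak{sl}_N$.

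\begin{eg}\label{eg:42}
Let $e=3$, $\kappa=(3)$, $\gamma=(4,2)$, $S=\{1,2\}$ and $\mathcal M=\{1,1,2\}$. Then $\mathbf r=\mathbf c=(1,1,1)$, and the six permutation matrices correspond to
\[
(6,3),\quad(6,2,1),\quad(5,4),\quad(5,2,2),\quad(4,4,1),\quad(4,3,2).
\]
\end{eg}

\section{An isomorphism theorem}\label{sec:iso}

We compare $\bA_\Ga$ with a \emph{model} $\bA'$ of quantum characteristic $\infty$. The model has one component for each active row $a$, with charge $s+r$, the same value of $\xi_a$, and a deformation parameter $z'_a$. For $\la\in\Ga$, the skew shape $\la/\gamma$ is a disjoint union of translated Young diagrams, one for each active row. They form a multipartition $\la'$ for the model, and the $\la'$ make up one block. We identify the nodes of $\la'$ with those of $\la/\gamma$. This preserves positions, and it preserves contents after the specialisation $z'_a\mapsto\zeta_a$.

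Strands belonging to different runs have no essential crossings. A loading is unsteady exactly when its part in some run is unsteady. Hence
\begin{equation}\label{eq:tensor}
A'\cong\bigotimes_jA(\mathbf r^j,\mathbf c^j).
\end{equation}

\subsection{Strands passing through diagonals}
Choose a small $\epsilon>0$, and choose $\mathbf i_\gamma$ with all offsets less than $\epsilon$. We call its points \emph{frozen}. The \emph{window} of a diagonal $\mathbf D$ is the interval $[x(\mathbf D),x(\mathbf D)+\epsilon]$. A black strand has essential crossings with frozen or red strands only while it is in the window of a diagonal of its own residue. A loading $\mathbf j$ for the model is \emph{clear} if none of its points is in such a window. Reducing its residues modulo $e$ and adding the frozen points gives a loading $\mathbf j^+$.

\begin{lem}\label{lem:frozen}
Let $\la\in\Ga$ and let $\mathbf j$ be clear. A semistandard tableau of shape $\la$ and weight $\mathbf j^+$ sends each node of $\gamma$ to its own frozen point. Deleting these nodes gives a bijection onto the semistandard tableaux of shape $\la'$ and weight $\mathbf j$.
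\end{lem}

\begin{proof}
The nodes of residue outside $S$ are sent to frozen points. This permutes them and weakly increases their positions, so each stays on its own diagonal. In particular the removable nodes of $\gamma$ have offsets less than $\epsilon$. The same then holds for every node of $\gamma$. As $\mathbf j$ is clear, each node of $\gamma$ goes to a frozen point of its own diagonal. Offsets increase along a diagonal, so it goes to its own point.

Conversely, a positive offset in a tableau of weight $\mathbf j$ exceeds $\epsilon$. So a semistandard tableau of shape $\la'$ remains semistandard when $\gamma$ is added.
\end{proof}

Call a diagram $d$ for the model \emph{generic} if its black strands meet the vertical lines $x=x(\mathbf D)$ of their own residues transversally, one at a time, and at interior heights where nothing else happens. A small isotopy makes any diagram generic. If $\epsilon$ is small enough, a generic diagram is a product of diagrams with clear slices and of passages of one strand through one window. Let $d^+$ be obtained from $d$ by reducing residues, inserting vertical frozen strands and restoring the original red strands.

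\begin{prop}\label{prop:pass}
The basis vectors of $V(\la)$, for $\la\in\Ga$, can be rescaled so that the following holds. For every generic $d$, the diagram $d^+$ has the same degree as $d$. Its matrix on $V(\la)$ is the specialised matrix of $d$ on $V(\la')$, up to a sign depending only on $d$.
\end{prop}

\begin{proof}
The denominators in the matrix of $d$ are of the form $z'_a-z'_b$, so they survive the specialisation. For a diagram with clear slices, the two matrices agree by Lemma~\ref{lem:frozen}.

Consider a passage through the window of $\mathbf D=(a,p)$, and use the notation of \eqref{eq:row} for $\gamma$. The passage has degree
\[
b=n_{p+1}+n_{p-1}+\mathbf 1_{p=s}-2n_p=M_\gamma(a,p-1)-M_\gamma(a,p).
\]
This is $1$ if the model has a red strand at $\mathbf D$, and $0$ otherwise. So the degrees agree.

Take a chain through the passage with semistandard ends, and let $P$ be the node initially on the moving strand. This strand meets each frozen strand at most once. The first bounce would therefore leave $P$ on a frozen strand at the top, contrary to Lemma~\ref{lem:frozen}. So the nodes follow their strands. The offset of $P$ is positive on both sides of the window, so $P$ is not on $\mathbf D$ and $\rho=\ct(P)-\ct(\mathbf D)$ is non-zero. Every factor $\ell$ met in the passage evaluates to $\pm\rho$, so the chain is semistandard throughout. Put $\nu(\mathbf D)=n_{p+1}-n_p$. The value of the chain is
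\[
\pm\rho^{\nu(\mathbf D)}\ \text{ from left to right},\qquad
\pm\rho^{\,b-\nu(\mathbf D)}\ \text{ from right to left},
\]
with signs depending only on $\mathbf D$ and the direction. The corresponding values in the model are $1$ and $\rho^b$.

Now multiply $v_\sT$ by
\[
\prod_{P\in[\la/\gamma]}\ \prod_{\mathbf D}\big(\ct(P)-\ct(\mathbf D)\big)^{\nu(\mathbf D)},
\]
where $\mathbf D$ runs over the diagonals of the same residue as $P$ that do not contain $P$ and lie to the left of $\sT(P)$. Only finitely many exponents are non-zero. This factor is constant along chains through diagrams with clear slices, and it removes the discrepancy at each passage.
\end{proof}

\subsection{The algebra isomorphism and decomposition numbers}

\begin{thm}\label{thm:iso}
Let $S$ be any proper set of residues, let $\gamma$ be $S$-admissible, and let $\Ga$ have margins $(\mathbf r^j,\mathbf c^j)$. Over any field there is an isomorphism of graded algebras
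\[
A_\Ga\cong\bigotimes_jA(\mathbf r^j,\mathbf c^j)
\]
that sends $1_\la$ to $1_{\la'}$. Thus subquotients with the same margins are isomorphic, whatever their quantum characteristics, multicharges, levels, degrees and weightings. They have the same graded decomposition numbers and the same extension groups between standard modules.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:pass}, the specialisation $\bA'\otimes\OO$ acts on $\bigoplus_{\la\in\Ga}1_\Ga V(\la)$, with a generic diagram $d$ acting as $\pm d^+$. Since $\bA_\Ga$ acts faithfully, this defines a graded homomorphism $\bA'\otimes\OO\to\bA_\Ga$.

If $\sT$ has shape and weight in $\Ga$, then the frozen strands of $B_\sT$ are vertical by Lemma~\ref{lem:frozen}. We may therefore take $B_\sT=d^+$ for a generic $d$, and the homomorphism is surjective. Both algebras are free over $\OO$, of the same rank by Lemma~\ref{lem:frozen}, so it is an isomorphism. Tensor with $\Bbbk$ and apply \eqref{eq:tensor}. The map $\la\mapsto\la'$ preserves dominance, so the isomorphism matches the standard modules and the simple modules.
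\end{proof}

Suppose now that $S$ is adjacency-free. For $\la\trianglerighteq\mu$ in $\Ga$ and $i\in S$, let $\Omega_i(\la,\mu)$ be the set of well-nested latticed paths for the residue $i$, with norm $\|\cdot\|$, defined in \cite[Section 2]{BS} following \cite{TT}. It depends only on which of the addable $i$-nodes of $\gamma$, read from left to right, belong to $\la$ and to $\mu$.

\begin{thm}\label{thm:dec}
Let $S$ be adjacency-free. For every $e\geq2$, every multicharge and every field,
\[
d_{\la\mu}(t)=\prod_{i\in S}\ \sum_{\omega\in\Omega_i(\la,\mu)}t^{\|\omega\|}
\qquad\text{for all }\la\trianglerighteq\mu\text{ in }\Ga .
\]
\end{thm}

\begin{proof}
Theorem~\ref{thm:iso} reduces us to one residue, and lets us replace $\gamma$ by any admissible multipartition with the same number $n$ of addable nodes of the chosen residue. For $e=3$, the partition $(2n-2,2n-4,\dots,2)$ has $n$ addable nodes, all of one residue, and no removable node of that residue. In level one the formula holds over every field by \cite[Theorem 4.30]{BS}.
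\end{proof}

\begin{eg}
The empty tripartition with $\kappa=(1,1,1)$ and the partition $(4,2)$ of Example~\ref{eg:42} both have three addable $1$-nodes. Their sequences $\chi$ are inequivalent, since the first has three entries $\mathbf d_6^0$ in the notation of \cite{BS} and the second has none. For $S=\{1\}$ and any $\mathcal M$, their subquotients are nevertheless isomorphic.
\end{eg}

\section{Morita equivalences when all residues are moved}\label{sec:blocks}

From now on $S=I$, so that $\Ga$ is a block and $A_\Ga=A$. We take $e$ finite, since a block with $e=\infty$ is unchanged if $e$ is replaced by a large integer. Bars denote the data of a second block $\bGa$.

\subsection{The interchange graph}
Let $\sQ$ be the free abelian group on symbols $[i]$ for $i\in I$. Define $\varepsilon_p\in\sQ$ by $\varepsilon_0=0$ and $\varepsilon_p-\varepsilon_{p-1}=[p]$. Put
\[
\delta=\sum_i[i],\qquad\eta=eh,\qquad \pi(\la)=\sum_{P\in[\la]}\ct(P)\otimes[\res P]\in\OO_2\otimes\sQ .
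\]

For $1\leq k\leq l$ and $0\leq i<e$, the \emph{runner} $(k,i)$ of $\la$ is the set of $n$ with $M_\la((k,0),i+ne)=1$. It equals $\{H_{ki}+(\la_{ki})_r-r\mid r\geq1\}$ for a unique integer $H_{ki}$ and partition $\la_{ki}$. We say that $\la$ lies \emph{over} the matrix $H$, whose row sums are the $\kappa_k$. Since $\varepsilon_{i+ne}=\varepsilon_i+n\delta$, a block is specified by the column sums of $H$ and the number
\[
E(H)+\sum_{k,i}|\la_{ki}|,\qquad\text{where }E(H)=\sum_{k,i}\binom{H_{ki}}2 .
\]
The \emph{depth} $w$ of $\Ga$ is the maximum of $\sum|\la_{ki}|$. It is attained over the \emph{minimal} matrices $H$, those minimising $E$ for the given row and column sums. A minimal matrix satisfies
\begin{equation}\label{eq:min}
|H_{ki}-H_{kj}-H_{k'i}+H_{k'j}|\leq2,
\end{equation}
since otherwise changing these four entries by $\pm1$ would decrease $E$.

Two rows of $M_\la$ are \emph{congruent} if they belong to the same component, and two columns if they agree modulo $e$.

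\begin{defn}
Take rows $a\neq b$ and columns $p\neq q$, with at least one of the two pairs not congruent. Suppose that $M_\mu$ has ones at $(a,p)$ and $(b,q)$ and zeros at $(a,q)$ and $(b,p)$. Complementing these entries gives a matrix $M_\la$, and we say that $\la$ is obtained from $\mu$ by an \emph{interchange}. Its \emph{label} is
\[
\pi(\la)-\pi(\mu)=\alpha\otimes\beta,\qquad\text{where }\alpha=\zeta_a-\zeta_b\text{ and }\beta=\varepsilon_q-\varepsilon_p .
\]
\end{defn}

We call such differences $\alpha$ and $\beta$ \emph{roots}, and \emph{real} roots if the two indices are not congruent. Give $\alpha$ the sign of $\xi_b-\xi_a$ and $\beta$ the sign of $q-p$. Then $\la\rhd\mu$ if the signs agree, and $\la\lhd\mu$ otherwise. The \emph{interchange graph} has vertex set $\Ga$ and an edge for each interchange, directed by dominance.

An edge is \emph{horizontal} if its rows are congruent, \emph{vertical} if its columns are congruent, and \emph{mixed} otherwise. A horizontal edge removes a rim hook from $\la_{ki}$ and adds one of the same size $n$ to $\la_{kj}$, with $j\neq i$. A vertical edge adds it instead to $\la_{k'i}$, with $k'\neq k$. We call $n$ the \emph{length} of the edge. The \emph{head} of a rim hook is the largest value of column number minus row number on it. If the removed and added rim hooks have heads $c$ and $c'$, the two labels are
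\begin{equation}\label{eq:labels}
n\eta\otimes\big(\beta^k_{ij}+(c'-c)\delta\big)\qquad\text{and}\qquad
\big(\alpha^i_{kk'}+(c'-c)\eta\big)\otimes n\delta,
\end{equation}
where
\[
\beta^k_{ij}=\varepsilon_j-\varepsilon_i+(H_{kj}-H_{ki})\delta,\qquad
\alpha^i_{kk'}=z_{k'}-z_k+(H_{k'i}-H_{ki})\eta .
\]

A \emph{hook vertex} has a hook partition of size $w$ on one runner. Over each minimal $H$ there are $w$ of them on each runner, with heads $0,\dots,w-1$. The hook vertices are exactly the ends of the edges of length $w$.

The interchanges in two fixed non-congruent columns permute the rows in which those columns differ. So the edges with a given real $\pm\beta$ form a disjoint union of Johnson graphs. The same holds for a real $\pm\alpha$.

\begin{lem}\label{lem:roots}
Suppose that $l,w\geq2$. Every real $\beta$ occurring in a label occurs in a horizontal label, and every real $\alpha$ occurring in a label occurs in a vertical label. There is at least one mixed edge.
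\end{lem}

\begin{proof}
Fix a minimal $H$, and write $\beta=\beta^k_{ij}+d_k\delta$ for each $k$. If some $|d_k|\leq1$, then $\beta$ occurs on a horizontal edge between hook vertices. Otherwise \eqref{eq:min} shows that the $d_k$ all have the same sign, so $|\sum d_k|>l$. The sum of the entries of the difference of the two columns is $\pm\sum d_k$ throughout the block. These columns therefore differ in more than $l$ rows, two of which are congruent. The Johnson graph through the given edge has an edge exchanging those two rows, and it is horizontal. The argument for $\alpha$ is the same with rows and columns exchanged.

Finally, choose $k\neq k'$ and $|d|\leq1$ with $\beta^k_{ij}+d\delta\neq\beta^{k'}_{ij}$. Take a horizontal edge between hook vertices in component $k$ with this root. Its columns also differ in some row of component $k'$, so its Johnson graph has a mixed edge.
\end{proof}

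\subsection{Constructing equivalences}

\begin{defn}\label{def:similar}
The blocks $\Ga$ and $\bGa$ are \emph{similar} if $e=\bar e$, $l=\bar l$, and there are bijections $\sigma:\sR\to\overline\sR$ and $\tau:\ZZ\to\ZZ$, commuting with $m\mapsto m+1$ and $p\mapsto p+e$, such that:
\begin{enumerate}
\item relabelling rows and columns by $\sigma$ and $\tau$ takes the matrices of $\Ga$ onto those of $\bGa$;
\item for each interchange in $\Ga$, the map $\sigma$ preserves the order of its two rows and $\tau$ preserves the order of its two columns.
\end{enumerate}
\end{defn}

Such bijections have the form
\begin{equation}\label{eq:st}
\sigma(k,m)=(\bar k,m+v_k),\qquad\tau(i+ne)=\bar\imath+(n+u_i)e .
\end{equation}
They permute the partitions $\la_{ki}$ and add $u_i-v_k$ to $H_{ki}$. The resulting change in $E(H)$ depends only on the row and column sums, so they take blocks onto blocks. Once the permutations $k\mapsto\bar k$ and $i\mapsto\bar\imath$ are chosen, the row and column sums determine the numbers $u_i-v_k$. Similarity is therefore a finite check.

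Two rows, or two columns, are \emph{comparable} if one is entrywise at least the other.

\begin{lem}\label{lem:wall}
Suppose that the weightings $\theta$ and $\bar\theta$ order two rows differently only when these rows are comparable in $M_\la$ for all $\la\in\Ga$. Then the two algebras attached to $\Ga$ are graded Morita equivalent over every field.
\end{lem}

\begin{proof}
Moving along a generic line, we may assume that at most one wall $\xi_a=\xi_b$ separates the weightings. As in \cite{W17,W19}, allow the red strands to move, and treat their crossings with each other as inessential. Imposing the same relations gives a graded algebra $\bA^+$ with idempotents $1_\la$ for $\theta$ and $\bar1_\la$ for $\bar\theta$. It acts on the $V(\la)$ by the proof of Proposition~\ref{prop:semi}.

The map $\bA\to1_\Ga\bA^+1_\Ga$ is surjective because dotted straight-line diagrams span, and it is injective by Corollary~\ref{cor:free}. The same holds for $\bar\theta$. By symmetry, it suffices to show that each $1_\la$ lies in the ideal generated by $\bar1_\Ga$.

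Let $d$ be the diagram from $1_\la$ to $\bar1_\la$ that translates each component together with its red strand. The spaces $1_\la V(\la)$ and $\bar1_\la V(\la)$ are one-dimensional. No two black strands cross twice in $d$, so a chain containing a bounce cannot end at the required tableau. Thus the nodes follow their strands in both $d$ and $d^*$.

Use \eqref{eq:row} for row $a$, and the same notation with primes for row $b$, naming the rows so that $s\leq s'$. Multiplying the contributions of the crossings shows that $d^*d$ acts on $1_\la V(\la)$ by $\pm(\zeta_a-\zeta_b)^N$, where
\[
N=n_{s'}+n'_s+\sum_pn_p(n'_{p-1}+n'_{p+1}-2n'_p)=\sum_pM_\la(a,p)\big(1-M_\la(b,p)\big).
\]
The rows are comparable, so $N=0$. Hence $d^*d$ equals $\pm1_\la$ plus a combination of basis elements factoring through idempotents $1_\nu$ with $\nu\rhd\la$. Downward induction on $\la$ gives a graded Morita equivalence over $\OO$, which we tensor with $\Bbbk$.
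\end{proof}

\begin{prop}\label{prop:if}
Similar blocks are graded Morita equivalent over every field.
\end{prop}

\begin{proof}
Two rows inverted by $\sigma$, or two columns inverted by $\tau$, are not congruent and occur in no interchange. They are therefore comparable in every $M_\la$.

Write $\tau$ as a translation composed with a reduced word in the affine symmetric group. The translation only renames the residues. Each letter exchanges two adjacent columns $i-1$ and $i$ which are comparable throughout the current block. In one of the two blocks involved, every multipartition has no removable $i$-node and the same number $n$ of addable $i$-nodes. The block with one fewer $i$-node is then empty, since its members would have an addable $i$-node. The algebras carry a graded categorical action of $\widehat{\mathfrak{sl}}_e$ \cite[Section 3]{W19}. In this situation the complex giving the derived equivalence of \cite[Theorem 6.4]{CR} has the single term $F_i^{(n)}$, which is thus a graded Morita equivalence.

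We may now assume that $\tau$ is the identity. Then $\sigma$ renames the components and changes the charges by multiples of $e$. Only the weighting is really altered, and Lemma~\ref{lem:wall} applies.
\end{proof}

\subsection{Recovering the graph}
We need two published results. Over $\CC$, the matrix $D(t)$ expresses Uglov's canonical basis of the Fock space in the standard basis \cite[Theorem B]{W17}. For this matrix, Yvonne \cite{Yv}, extending Ryom-Hansen \cite{RH}, proved that $J=D'(1)D(1)^{-1}$ is the matrix of Jantzen coefficients. In our notation, their formula gives
\begin{equation}\label{eq:J}
J_{\la\mu}\neq0\iff\la\rhd\mu\text{ and $\la$ is obtained from $\mu$ by an interchange.}
\end{equation}

\begin{prop}\label{prop:graph}
Over any field, a graded Morita equivalence between $A_\Ga$ and $A_{\bGa}$ takes standard modules to standard modules. The induced bijection $\phi:\Ga\to\bGa$ is an isomorphism of directed interchange graphs.
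\end{prop}

\begin{proof}
The graded Cartan matrices $C=D^{\mathrm T}D$ of both algebras are symmetric. So the equivalence shifts $L(\la)$ and $L(\mu)$ by the same degree whenever $C_{\la\mu}\neq0$, and $\phi$ preserves $C$.

We can recover $D$ from $C$; compare \cite{Cou}. Some diagonal entry $C_{\la\la}$ equals $1$. For any such $\la$, row $\la$ of $C$ is row $\la$ of $D$. Subtract the contribution of this row from $C$ and repeat. Thus $\phi$ preserves $D$. The module $\Delta(\la)$ is the largest quotient of the projective cover of $L(\la)$ whose composition factors $L(\mu)$ all have $d_{\la\mu}\neq0$, so standard modules correspond.

The matrix $X(t)$ of graded dimensions of the spaces $1_\mu\Delta(\la)$ is unitriangular and independent of the field. It is the product of $D(t)$ with the matrix of graded characters of the simple modules. The latter is invariant under $t\mapsto t^{-1}$, so its derivative vanishes at $1$. Hence $D'(1)D(1)^{-1}=X'(1)X(1)^{-1}$ is independent of the field, and \eqref{eq:J} applies.
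\end{proof}

This gives the converse of Theorem~\ref{thm:iso} for one residue.

\begin{cor}\label{cor:one}
Consider the subquotients obtained from an $i$-admissible multipartition by adding $m$ of its $m+n$ addable $i$-nodes, where $m,n\geq1$. Over any field, two of them are isomorphic as graded algebras if and only if they have the same pair $(m,n)$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:iso} the algebra is $A((1^{m+n}),(n,m))$. Its interchange graph has valency $mn$. The standard module with nodes in components $k_1<\dots<k_m$ has dimension $\prod_j(n+1+j-k_j)$, and the maximum of this is $(n+1)^m$. So the algebra determines $mn$ and $(n+1)^{1/n}$. The latter is strictly decreasing in $n$.
\end{proof}

\subsection{Blocks of level one}

\begin{prop}\label{prop:one}
Two blocks of level one and depth at least two are similar if their directed interchange graphs are isomorphic.
\end{prop}

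\begin{proof}
Here $H$ is fixed, and the vertices are the $e$-tuples of partitions of total size $w$. Arrange the integers $i+H_{1i}e$ as $p_1<\dots<p_e$, and renumber the runners accordingly. Moving a rim hook from head $c$ on runner $i$ to head $c'$ on runner $j$ uses the columns $p_i+ce$ and $p_j+c'e$. It gives a more dominant vertex exactly when the second is larger. For $i<j$ put
\[
N_{ij}=\min\{w-1,\lfloor(p_j-p_i)/e\rfloor\};
\]
these numbers encode the pyramid of Richards \cite{Ric}.

A rim hook of size $n$ addable to a partition $\nu$ has head between $-|\nu|$ and $|\nu|+n-1$. So $|c-c'|\leq w-1$ on every edge, and the order of its two columns is determined by $c-c'$ and $N_{ij}$. It therefore suffices to recover $e$, $w$ and the $N_{ij}$ from the graph. We can then take $\sigma=1$ and $\tau(p_i+ne)=\bar p_i+ne$.

\smallskip\noindent\textbf{Step 1: $e$ and $w$.}
Moving the last row of a partition on a runner $j<e$ to the end of the first row on runner $e$ gives a more dominant vertex. So every maximal vertex of the graph is supported on runner $e$, and the row $(w)$ on that runner is maximal. A partition on one runner has valency $e-1$ times the sum of its hook lengths. This sum is $w$ plus the number of pairs of nodes in a common row or column, so it is largest exactly for $(w)$ and $(1^w)$.

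Let $X$ be a maximal vertex of largest valency. It is a row or a column on runner $e$. Dually, a minimal vertex $X'$ of largest valency is a row or a column on runner $1$.

The neighbours of $X$ are indexed by triples $(j,u,v)$, recording a hook with arm $u$, leg $v$ and size $n=u+v+1\leq w$ on a runner $j<e$. Two distinct neighbours are adjacent exactly when they have different $j$ and the same $n$, or the same $j$ and the same $u$ or $v$. Hence $X$ and $(j,u,v)$ have
\begin{equation}\label{eq:count}
(e-2)n+(w-1-u)+(w-1-v)=(e-3)n+2w-1
\end{equation}
common neighbours. For $X'$ this number is $(e-1)w-1$, while $X$ has valency $(e-1)w(w+1)/2$. These two numbers determine $w$ and $e$.

\smallskip\noindent\textbf{Step 2: the case $(e,w)\neq(3,2)$.}
We first recognise the hook vertices. If $e\neq3$, then \eqref{eq:count} picks them out among the neighbours of $X$, and likewise among those of $X'$. Suppose that $e=3$ and $w\geq3$. The common neighbours of $X$ and $X'$ form a clique of size $w-1$ together with $w$ isolated vertices, and the latter are the hook vertices on runner $2$. The other hook vertices are the neighbours of $X$ or $X'$ adjacent to all $w$ of these.

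The hook vertices form a complete multipartite graph whose parts are the runners. For $i<j$, the vertex on runner $i$ is the more dominant on exactly $\binom{w-N_{ij}}2$ of the $w^2$ edges between the two parts. This is fewer than half, so we recover the order of the runners and the $N_{ij}$.

\smallskip\noindent\textbf{Step 3: the case $(e,w)=(3,2)$.}
The graph is complete tripartite. Its $i$th part consists of the two hook vertices on runner $i$ and the vertex with one node on each of the other runners. In the part containing $X$, these three vertices have $6$, $2+2N_{13}+2N_{23}$ and $2$ less dominant neighbours. The total determines $N_{13}+N_{23}$. Dually, the part containing $X'$ determines $N_{12}+N_{13}$. Since $N_{12},N_{23}\leq N_{13}\leq1$, this determines all three.
\end{proof}

\subsection{Blocks of higher level}
In this subsection $\Bbbk=\CC$, and $B$ denotes the basic algebra of a block. We use the following results.
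\begin{enumerate}
\item[(K)] The algebra $B$ is Koszul, and its Koszul dual $B^!$ is the basic algebra of a block with quantum characteristic $l$ and level $e$. This is \cite[Theorem C]{W17}, which rests on \cite{RSVV,SVV}. A Koszul algebra is isomorphic to the associated graded algebra of its radical filtration, so Morita equivalent blocks are graded Morita equivalent.
\item[(Z)] For $e\geq2$ we have $Z(B)_0=\CC$, and $Z(B)_2$ is spanned by the $y_i$ for $i\in I$. Indeed, the centre of the cyclotomic KLR algebra consists of the symmetric polynomials in the dots \cite[Theorem A]{HMSW}, and its cover $A$ has the same centre.
\item[(D)] The graded flat deformations of a Koszul algebra $B$ over $\CC[u]/(u^2)$, with $\deg u=2$, are classified by the vector space $Z(B^!)_2$ \cite{BLPPW}.
\end{enumerate}
Let $U$ be the complex span of the $\zeta_a-\zeta_b$, which has dimension $l$.

\begin{lem}\label{lem:linear}
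Suppose that $l,w\geq2$ and that $A_\Ga$ is graded Morita equivalent to a block $A_{\bGa}$. There are linear maps $L_1:U\to\CC\otimes\overline\OO_2$ and $L_2:\CC\otimes\sQ\to\CC\otimes\overline\sQ$, with $L_2$ injective, such that $L_1\otimes L_2$ takes the label of each edge to the label of its image under $\phi$.
\end{lem}

\begin{proof}
Identify the two graded basic algebras with $B$. A linear form $f$ on $\OO_2$ defines a map $\OO\to\CC[u]/(u^2)$. By Corollary~\ref{cor:free} it gives a flat deformation $\mathcal D(f)$ of $B$, whose class is linear in $f$. A linear form $g$ on $\sQ$ defines $Y(g)=\sum_ig([i])y_i\in Z(B)_2$. This element has a central lift in $\mathcal D(f)$, which acts on a flat lift of $\Delta(\la)$ by $u\cdot(f\otimes g)(\pi(\la))$.

Flat lifts of $\Delta(\la)$ are unique, because $\Ext^1(\Delta(\la),\Delta(\la))=0$. Two central lifts of degree $2$ differ by an element of $uZ(B)_0=\CC u$. Therefore, if $\mathcal D(f)=\overline{\mathcal D}(\bar f)$ and $Y(g)=\overline Y(\bar g)$, then
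\begin{equation}\label{eq:pair}
(f\otimes g)\big(\pi(\la)-\pi(\mu)\big)=(\bar f\otimes\bar g)\big(\bar\pi(\phi\la)-\bar\pi(\phi\mu)\big)
\quad\text{for all }\la,\mu\in\Ga .
\end{equation}

By \eqref{eq:labels}, the roots in the labels of $\Ga$ span $U$ and $\CC\otimes\sQ$. Applying \eqref{eq:pair} to the identity equivalence shows that $Y$ is injective, and that $\mathcal D(f)=0$ implies $f|_U=0$. So $\mathcal D$ has rank at least $l$. By (K), (D), and (Z) applied to $B^!$, the space of deformations has dimension at most $l$. Hence $\mathcal D$ identifies it with $U^*$. By (Z), the map $Y$ is bijective and $\overline Y$ is surjective. Take $L_1$ and $L_2$ to be the transposes of $\mathcal D^{-1}\overline{\mathcal D}$ and $Y^{-1}\overline Y$.
\end{proof}

\begin{prop}\label{prop:high}
Suppose that $l,w\geq2$. Every block Morita equivalent to $A_\Ga$ over $\CC$ is similar to $\Ga$.
\end{prop}

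\begin{proof}
By (K) we may assume that the equivalence is graded. Take $\phi$, $L_1$ and $L_2$ as above, and fix a minimal $H$.

\smallskip\noindent\textbf{Step 1: vertical edges.}
Since $L_2$ is injective, $\phi$ takes the vertical edges onto the edges whose root $\bar\beta$ is proportional to $L_2\delta$. If that root were real, the vertical edges would form a disjoint union of Johnson graphs. In such a graph, two non-adjacent vertices have $0$ or $4$ common neighbours.

Consider the vertices $(w)$ and $(1^w)$ on the runner $(k,i)$ over $H$. Their common neighbours along vertical edges arise by moving $w$ or $w-1$ nodes to form a hook on a runner $(k',i)$. There are $(l-1)(2w-1)$ of these, and this is neither $0$ nor $4$. Hence $L_2\delta=\epsilon\bar\delta$ for a non-zero scalar $\epsilon$. Vertical edges correspond, and so $\bar l\geq2$.

\smallskip\noindent\textbf{Step 2: horizontal edges and lengths.}
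The label $n\eta\otimes(\beta^k_{ij}-(w-1)\delta)$ occurs for $n=1$ and for $n=w$. To see this, start from the row $(w)$ and move its last node, or move all of it to form a column. The two image edges have labels in the ratio $w$, so they are not mixed. They are not vertical by Step 1. Thus they are horizontal, $\bar w\geq w$, and $L_1\eta$ is a non-zero multiple of $\bar\eta$.

Our hypotheses now hold for $\bGa$ as well. So $\bar w=w$, and horizontal edges correspond. Rescale $L_1$ and $L_2$ inversely so that $L_1\eta=\bar\eta$.

The map $\phi$ multiplies the length of a horizontal edge between runners $(k,i)$ and $(k,j)$ by a factor determined by $L_2(\varepsilon_j-\varepsilon_i)$ modulo $\bar\delta$. The edge of length $1$ above shows that this factor is a positive integer, and the edge of length $w$ shows that it is $1$. The same argument with the second formula in \eqref{eq:labels} shows that $\phi$ preserves the lengths of vertical edges.

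\smallskip\noindent\textbf{Step 3: hook vertices.}
The hook vertices over $H$ form a connected component of the graph of edges of length $w$. So $\phi$ takes them to the hook vertices over some minimal $\overline H$. Within this component, the horizontal edges connect the vertices with a given $k$, and the vertical edges connect those with a given $i$. Hence $l=\bar l$ and $e=\bar e$, and there are permutations $k\mapsto\bar k$ and $i\mapsto\bar\imath$ such that $\phi$ takes the hook vertices on $(k,i)$ to those on $(\bar k,\bar\imath)$.

Compare the labels \eqref{eq:labels} of the $w^2$ edges between two runners with the labels of their images. Averaging over the heads gives
\begin{equation}\label{eq:L}
L_2\beta^k_{ij}=\bar\beta^{\bar k}_{\bar\imath\bar\jmath},\qquad
\epsilon L_1\alpha^i_{kk'}=\bar\alpha^{\bar\imath}_{\bar k\bar k'} .
\end{equation}
Subtracting the averages shows that multiplication by $\epsilon$ permutes $\{1-w,\dots,w-1\}$. So $\epsilon=\pm1$, and both $L_1$ and $L_2$ take roots to roots.

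\smallskip\noindent\textbf{Step 4: signs.}
Since $\phi$ preserves directions, for each label $\alpha\otimes\beta$ the map $L_1$ preserves the sign of $\alpha$ if and only if $L_2$ preserves the sign of $\beta$. Now $L_1\eta=\bar\eta$, so by Lemma~\ref{lem:roots} the map $L_2$ preserves the sign of every real $\beta$ occurring in a label. In the same way, $L_1$ multiplies the sign of every real $\alpha$ occurring in a label by $\epsilon$. There is a mixed edge, so $\epsilon=1$.

By \eqref{eq:L}, the number $(\overline H_{\bar k\bar\jmath}-\overline H_{\bar k\bar\imath})-(H_{kj}-H_{ki})$ is independent of $k$. Thus $\overline H_{\bar k\bar\imath}=H_{ki}+u_i-v_k$ for some integers $u_i$ and $v_k$. Define $\sigma$ and $\tau$ by \eqref{eq:st}. They take the vertices over $H$ to those over $\overline H$, and hence take $\Ga$ onto $\bGa$. By \eqref{eq:L} again,
\[
L_1(\zeta_a-\zeta_b)=\bar\zeta_{\sigma a}-\bar\zeta_{\sigma b},\qquad
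L_2(\varepsilon_q-\varepsilon_p)=\bar\varepsilon_{\tau q}-\bar\varepsilon_{\tau p}.
\]
The preservation of signs is now condition (2) of Definition~\ref{def:similar}.
\end{proof}

\subsection{The classification}

\begin{thm}\label{thm:main}
Let $\Ga$ and $\bGa$ be blocks of depth at least two, with arbitrary quantum characteristics, multicharges, levels, degrees and weightings. The following are equivalent.
\begin{enumerate}
\item[(i)] The algebras $A_\Ga$ and $A_{\bGa}$ are Morita equivalent over $\CC$.
\item[(ii)] They are graded Morita equivalent over every field.
\item[(iii)] The blocks $\Ga$ and $\bGa$ are similar.
\end{enumerate}
In particular, (i) implies that $(e,l,w)=(\bar e,\bar l,\bar w)$. If $l=\bar l=1$, the conditions are also equivalent to graded Morita equivalence over any one field. If $l\geq2$, no hypothesis on the depth of $\bGa$ is needed.
\end{thm}

\begin{proof}
Proposition~\ref{prop:if} shows that (iii) implies (ii), and (ii) implies (i). If one of the levels is at least two, then (i) implies (iii) by Proposition~\ref{prop:high}, which also gives the last assertion. If both levels are one, then a graded Morita equivalence over any field implies (iii) by Propositions~\ref{prop:graph} and~\ref{prop:one}. By (K), this applies to (i).
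\end{proof}

In level one, the theorem says that two blocks of weight at least two of complex $q$-Schur algebras $S_q(n,n)$ are Morita equivalent if and only if they have the same $e$, the same weight and the same pyramid $(N_{ij})$. The bound on the depth is sharp.

\begin{eg}
Let $e=2$ and $\kappa=(0)$. The block $\{(2),(1^2)\}$ has depth one. It is also the set $\Ga$ obtained by adding one $1$-node to $\gamma=(1)$. By Theorem~\ref{thm:iso}, its algebra is isomorphic to $A((1,1),(1,1))$, which occurs as a block of level two in every quantum characteristic.
\end{eg}

\end{document}
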